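\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,eucal}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hR}{\hat R}
\newcommand{\hx}{\hat\xi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
We classify the quaternionic contact manifolds with normal twistor space, locally and also globally in the complete case. All of them are built from 3-Sasakian and hyperk\"ahler manifolds by explicit formulas. In every dimension $4n+3\ge 7$ there are compact ones with non-constant scalar curvature, and in dimension seven these are quaternionic contact Einstein.
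\end{abstract}

\title[QC-manifolds with normal twistor space]{Quaternionic contact manifolds with normal twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Quaternionic contact (QC) structures were introduced by Biquard \cite{Biq} as boundaries at infinity of quaternionic K\"ahler metrics; the seven-dimensional theory is due to Duchemin \cite{D}. Such a structure on a manifold $M^{4n+3}$ is a distribution $H$ of codimension three modelled on that of the quaternionic Heisenberg group. A compatible metric on $H$ singles out a linear connection, the Biquard connection. The horizontal Ricci tensor of this connection consists of the scalar curvature $Scal$ and two trace-free tensors $T^0$ and $U$, see \cite{IMV1}. The structure is called QC-Einstein if $T^0=U=0$.

The complex structures of $H$ form a sphere bundle $\mathcal Z\to M$, the twistor space. It carries a CR-structure, and the metric on $H$ determines a contact form for it. Davidov, Ivanov and Minchev \cite{DIM} proved that this contact structure is normal exactly when $T^0=0$. We shall then call the QC-manifold itself \emph{normal}. Their criterion does not say which manifolds are normal, and they note that they know of no explicit example with $T^0=0$ and non-constant scalar curvature. Later, Alt \cite{Alt2} recovered the CR-structure of $\mathcal Z$ from the Cartan connection of $M$. The QC-Einstein manifolds of constant scalar curvature are described in \cite{IMV1,IMV2}: up to a homothety, they are locally positive or negative 3-Sasakian manifolds, or $\R^3$-bundles over hyperk\"ahler manifolds. We are not aware of an earlier description of the normal manifolds outside this class.

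In this paper we solve the equation $T^0=0$. We show (Theorem~\ref{local}) that, near each of its points, a normal QC-manifold belongs to one of three explicit families built from 3-Sasakian and hyperk\"ahler manifolds. No analyticity or genericity is assumed, and dimension seven is included. Our main result (Theorem~\ref{main}) is the global classification. A complete simply connected QC-manifold is normal if and only if it is of one of the following types:
\begin{enumerate}
\item[(A)] a join $(N_-\times N_+)/Sp(1)$ of a negative and a positive 3-Sasakian manifold;
\item[(B)] a join of a negative 3-Sasakian manifold and a weighted sphere;
\item[(C)] a weighted product $N_0\times\HH^l$, where $N_0$ is QC-Einstein with $Scal=0$.
\end{enumerate}
In particular, a compact normal QC-manifold with non-constant scalar curvature is covered by a manifold of type (B) (Corollary~\ref{compact}).

The simplest manifolds of type (B) are the weighted spheres themselves. Let $\eta$ be the standard QC form on the unit sphere of $\HH^{n+1}$ and let $a_0,\dots,a_n>0$. Then $\eta/\sum a_\mu|q_\mu|^2$ is normal and
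$$
Scal=16(n+2)\Big(2\sum a_\mu-(n+2)\frac{\sum a_\mu^2|q_\mu|^2}{\sum a_\mu|q_\mu|^2}\Big).
$$
This supplies the examples missing in \cite{DIM}. Since $U$ vanishes identically for $n=1$, we also get QC-Einstein structures on $S^7$ with non-constant scalar curvature. Hence the assertion of \cite[Theorem~1.1]{IMV2}, that the scalar curvature of a seven-dimensional QC-Einstein manifold is constant, does not hold. Corollary~\ref{seven} lists all complete exceptions, and Remark~\ref{check} gives an independent verification and locates the gap.

The proofs rest on one fact: $T^0=0$ forces a certain Hermitian endomorphism of a quaternionic bundle of signature $(n+1,1)$ to be parallel. This bundle is modelled on the standard tractor bundle of QC geometry (cf.\ \cite{Alt1}), but we construct it directly from the Biquard connection. The idea of extracting a parallel tractor from a symmetry of a Fefferman-type space goes back to \v Cap and Gover \cite{CG}. The resulting splitting is analogous to that of conformal manifolds with decomposable holonomy \cite{Ar,GL}, and the join is a relative of Swann's quaternionic join \cite{Sw}. Bryant's classification of Bochner--K\"ahler metrics \cite{Br} was a model for the role played by the spectrum of the endomorphism.

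\section{Quaternionic contact structures and the normality condition}

This section fixes the notation and states the results of \cite{Biq,D,IMV1,IV,DIM} that we need.

\medskip
{\bf Convention}.
\begin{enumerate}
\item[a)] Manifolds are smooth and connected, and $n\ge1$. The indices $s,t$ run over $\{1,2,3\}$, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The letters $X,Y$ stand for horizontal vectors.
\item[b)] The imaginary units of $\HH$ are $\ii_1,\ii_2,\ii_3$. Quaternionic spaces are right modules. Hermitian forms satisfy $\la v\lambda,w\mu\ra=\bar\lambda\la v,w\ra\mu$, and $(v,w)=\operatorname{Re}\la v,w\ra$.
\item[c)] A Hermitian endomorphism is an $\HH$-linear self-adjoint one, and $\tr$ denotes one quarter of its real trace. Connections on quaternionic Hermitian bundles are $\HH$-linear and metric.
\item[d)] For bundle-valued 1-forms, $\la\phi\wedge\psi\ra(\zeta_1,\zeta_2)=\la\phi(\zeta_1),\psi(\zeta_2)\ra-\la\phi(\zeta_2),\psi(\zeta_1)\ra$. A connection $D$ and its exterior covariant derivative have the same symbol, and $\Lie_\zeta=\imath_\zeta D+D\imath_\zeta$ on bundle-valued forms.
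\end{enumerate}

A QC-structure on $M^{4n+3}$ consists of a distribution $H$ of rank $4n$, a metric $g$ on $H$, and a bundle $Q\subset End(H)$. Locally, $Q$ is spanned by orthogonal complex structures with $I_1I_2=-I_2I_1=I_3$, and $H$ is the common kernel of 1-forms $\eta_s$ such that
$$d\eta_s(X,Y)=2\omega_s(X,Y),\qquad \omega_s(X,Y)=g(I_sX,Y).$$
The forms $\eta_s$ determine $g$ and $I_s$. The triples $(I_1,I_2,I_3)$ form a principal $SO(3)$-bundle over $M$, the bundle of \emph{admissible frames}. The Reeb fields $\xi_s$ are defined by
\begin{equation}\label{reeb}
\eta_s(\xi_t)=\delta_{st},\qquad d\eta_s(\xi_t,X)=-d\eta_t(\xi_s,X).
\end{equation}
They always exist if $n>1$; for $n=1$ their existence is part of the definition. Let $V$ be their span. We extend $g$ to a Riemannian metric by declaring the $\xi_s$ orthonormal and orthogonal to $H$. \emph{Completeness} refers to this metric, and \emph{isomorphisms} preserve $H$, $g$ and $Q$.

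The Biquard connection $\nabla$ is the only connection with the following properties. It preserves $H$, $V$, $g$, $Q$ and the identification $\xi_s\mapsto I_s$. Its torsion satisfies $T(X,Y)\in V$, and for $\xi\in V$ the map $T(\xi,\cdot)$ is an endomorphism of $H$ orthogonal to $sp(n)\oplus sp(1)$. Put $S=Scal/(8n(n+2))$. By \cite{IMV1,IV},
\begin{equation}\label{torsion}
\begin{gathered}
T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s,\qquad T(\xi_i,\xi_j)=-S\xi_k-[\xi_i,\xi_j]_H,\\
g(T(\xi_s,X),Y)=-\tfrac14\big(T^0(I_sX,Y)+T^0(X,I_sY)\big)+g(I_sUX,Y).
\end{gathered}
\end{equation}
Here $T^0$ is a symmetric tensor, which vanishes exactly when all $T(\xi,\cdot)$ are skew-symmetric. The endomorphism $U$ is symmetric, trace-free and commutes with $Q$, so $U=0$ if $n=1$. The connection forms $\alpha_s$ and the Ricci forms $\rho_s$ satisfy
$$\nabla I_i=-\alpha_j\otimes I_k+\alpha_k\otimes I_j,\qquad 2\rho_k=d\alpha_k+\alpha_i\wedge\alpha_j .$$

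The twistor space $\mathcal Z$ is the unit sphere bundle of $Q$, with the contact form equal to $\sum c_s\eta_s$ at the point $\sum c_sI_s$. Normality means that the Reeb flow of this form preserves Biquard's CR-structure. We use it only through the next result.

\begin{thrm}[{\cite[Theorem 4.4 and its proof]{DIM}}]\label{dim}
A QC-manifold is normal if and only if $T^0=0$. In that case, in every admissible frame,
\begin{equation}\label{dimid}
I_1[\xi_2,\xi_3]_H=I_2[\xi_3,\xi_1]_H=I_3[\xi_1,\xi_2]_H,\qquad
\rho_1(\xi_2,\xi_3)=\rho_2(\xi_3,\xi_1)=\rho_3(\xi_1,\xi_2).
\end{equation}
\end{thrm}

It will be convenient to use quaternionic notation. Given an admissible frame, let $\theta$ be the projection onto $H$ along $V$, and set
\begin{equation}\label{dict}
X\ii_s=-I_sX,\qquad \la X,Y\ra=g(X,Y)-\sum_s\omega_s(X,Y)\ii_s,\qquad \gamma=\sum_s\gamma_s\ii_s=-\sum_s\eta_s\ii_s .
\end{equation}
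From now on we specify a QC-structure by its form $\gamma$. Put $\alpha'=\frac12\sum\alpha_s\ii_s$. Then $DX=\nabla X+X\alpha'$ is $\HH$-linear and metric, and
\begin{equation}\label{biq}
\begin{gathered}
d\gamma+\alpha'\wedge\gamma+\gamma\wedge\alpha'=\la\theta\wedge\theta\ra+\tfrac S2\,\gamma\wedge\gamma,\qquad D\theta+\theta\wedge\alpha'=T_H,\\
d\alpha'+\alpha'\wedge\alpha'=\sum_s\rho_s\ii_s .
\end{gathered}
\end{equation}
The first line expresses the $V$- and $H$-components of the torsion, with $\xi_s$ identified with $-\ii_s$. These formulas also hold on the bundle of admissible frames, for the tautological frame and the pulled-back connection.

Finally, we recall Koszul's formula. If a trilinear form $G$ is skew-symmetric in its last two arguments and $G'(\zeta_1,\zeta_2,\zeta_3)=G(\zeta_1,\zeta_2,\zeta_3)-G(\zeta_2,\zeta_1,\zeta_3)$, then
\begin{equation}\label{koszul}
2G(\zeta_1,\zeta_2,\zeta_3)=G'(\zeta_1,\zeta_2,\zeta_3)-G'(\zeta_2,\zeta_3,\zeta_1)+G'(\zeta_3,\zeta_1,\zeta_2).
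\end{equation}

\section{The parallel endomorphism of a normal QC-manifold}

Let $F$ be a manifold of dimension $4n+6$. A \emph{tractor datum} on $F$ consists of a quaternionic Hermitian bundle $\T$ of signature $(n+1,1)$, a connection $\hn$ on $\T$ with curvature $\hR$, a section $x$, and a Hermitian endomorphism $A$, such that
\begin{equation}\label{datum}
\la x,x\ra=0,\qquad \la Ax,x\ra=1,\qquad \hR x=0,\qquad \hn A=0,\qquad \hn x:TF\to\T\ \text{ is injective}.
\end{equation}
Adding a real constant to $A$ gives another datum. The image of $\hn x$ is the real orthogonal complement $W$ of $x$ and $Ax$.

\medskip
\noindent{\bf Notation}. Put $\kappa=\frac12\la Ax,Ax\ra$ and $y=Ax-\kappa x$. Then $\la y,y\ra=0$ and $\la x,y\ra=1$. Hence $\T=x\HH\oplus E\oplus y\HH$, where $E=\{x,y\}^\perp$ is positive definite of rank $n$, and $W=x\im\HH\oplus E\oplus y\im\HH$. For sections $X$ of $E$ we can write
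\begin{gather}
\hn x=x\alpha+\theta+y\gamma,\qquad \hn y=x\beta+\psi+y\alpha,\qquad \hn X=DX-x\la\psi,X\ra-y\la\theta,X\ra,\label{conn}\\
(A-\kappa)x=y,\qquad (A-\kappa)X=bX+x\la v,X\ra,\qquad (A-\kappa)y=xu+v.\label{endo}
\end{gather}
The 1-forms $\alpha,\beta,\gamma$ are imaginary, $\theta,\psi$ are $E$-valued, and $D$ is a connection on $E$. Further, $b$ is a Hermitian endomorphism of $E$, $v$ is a section of $E$, and $u$ is a real function. We give $F$ the Riemannian metric $g_F=|\alpha|^2+|\theta|^2+|\gamma|^2$. For $\lambda\in\im\HH$, let $Z_\lambda$ be the vector field with $\hn_{Z_\lambda}x=x\lambda$.

\medskip
The equation $(\hn A)x=0$ is equivalent to
\begin{equation}\label{psi}
\psi=b\theta+v\gamma,\qquad \beta=\im\la v,\theta\ra+u\gamma,\qquad d\kappa=(v,\theta).
\end{equation}
The $y$-, $E$- and $x$-components of $\hR x$ are the left-hand sides of
\begin{align}
d\gamma+\alpha\wedge\gamma+\gamma\wedge\alpha-\la\theta\wedge\theta\ra&=0,\label{S1}\\
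D\theta+\theta\wedge\alpha+\psi\wedge\gamma&=0,\label{S2}\\
d\alpha+\alpha\wedge\alpha+\beta\wedge\gamma-\la\psi\wedge\theta\ra&=0.\label{S3}
\end{align}

\begin{lemma}\label{induce}
For any tractor datum, the fields $Z_\lambda$ generate a local action of $Sp(1)$. The form $\gamma=\la x,\hn x\ra$ induces a normal QC-structure on each local orbit space $M$, and $(F,g_F)\to(M,g)$ is a Riemannian submersion. Moreover, $b=U+S/4$ and
\begin{equation}\label{scal}
Scal=16(n+2)\big(2\tr A-(n+2)\la Ax,Ax\ra\big).
\end{equation}
\end{lemma}

\begin{proof}
The identity $\hR x=0$ gives $[Z_\lambda,Z_\mu]=Z_{[\lambda,\mu]}$. We have $\gamma(Z_\lambda)=0$, and $\Lie_{Z_\lambda}\gamma=[\gamma,\lambda]$ by \eqref{S1}. So the restrictions of $\gamma$ to two slices of the action differ by a pointwise rotation of $\im\HH$.

Identify $M$ with a slice. Put $H=\ker\gamma$ and $V=\ker\theta$, identify $H$ with $E$ by $\theta$, and define $g,I_s,\eta_s$ by \eqref{dict}. By \eqref{S1}, $d\eta_s=2\omega_s$ on $H$ and $d\gamma(\xi,X)=[\alpha(X),\gamma(\xi)]$ for $\xi\in V$. Thus the frame $\xi_s$ of $V$ dual to $\eta_s$ satisfies \eqref{reeb}, and the induced Riemannian metric is $|\theta|^2+|\gamma|^2$.

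Now define $S=\frac4n\tr b$, $\alpha'=\alpha+\frac S4\gamma$ and $\nabla X=DX-X\alpha'$, and extend $\nabla$ to $V$ by $\xi_s\mapsto I_s$. By \eqref{S1} and \eqref{S2}, the torsion of $\nabla$ satisfies
$$T(X,Y)\in V,\qquad T(\xi_s,X)=I_s\big(b-\tfrac S4\big)X,\qquad T(\xi_i,\xi_j)_V=-S\xi_k.$$
Since $b-S/4$ is Hermitian and trace-free, $I_s(b-S/4)$ is skew-symmetric and orthogonal to $sp(n)\oplus sp(1)$. Therefore $\nabla$ is the Biquard connection. Comparison with \eqref{torsion} gives $T^0=0$, $U=b-S/4$ and $Scal=8n(n+2)S$. Finally, $\tr A=\tr b+(n+2)\kappa$ by \eqref{endo}, which yields \eqref{scal}.
\end{proof}

We turn to the converse. Let $M$ be normal, let $F$ be its bundle of admissible frames, and let $E$ be the pull-back of $H$ to $F$, with $\theta,\gamma,D$ as in Section~2. Set
$$
\alpha=\alpha'-\tfrac S4\gamma,\qquad b=U+\tfrac S4,\qquad v=\tfrac12I_k[\xi_i,\xi_j]_H,\qquad u=\tfrac1{16}S^2-\tfrac12\rho_k(\xi_i,\xi_j).
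$$
By \eqref{dimid}, $v$ and $u$ equal their averages over the cyclic permutations. These averages are traces, so $v$ and $u$ are defined on $M$. Define $\psi,\beta$ by the first two formulas in \eqref{psi}. Let $\T=x\HH\oplus E\oplus y\HH$, where $x,y$ are null, orthogonal to $E$, and $\la x,y\ra=1$. Define $\hn$ by \eqref{conn}. Then $\hn x$ is an isomorphism of $TF$ onto $W=x\im\HH\oplus E\oplus y\im\HH$.

\begin{lemma}\label{torfree}
This connection satisfies $\hR x=0$.
\end{lemma}

\begin{proof}
Since $T^0=0$, formula \eqref{torsion} gives $T_H=-U\theta\wedge\gamma-v\,\gamma\wedge\gamma$. So \eqref{S1} and \eqref{S2} follow from \eqref{biq}. Hence $\hR x=x\Lambda$, where $\Lambda$ is the left-hand side of \eqref{S3}. By \eqref{biq},
\begin{equation}\label{Lambda}
\Lambda=\sum_s\rho_s\ii_s-\tfrac14dS\wedge\gamma-\tfrac S4\la\theta\wedge\theta\ra-\tfrac{S^2}{16}\gamma\wedge\gamma+\beta\wedge\gamma-\la\psi\wedge\theta\ra .
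\end{equation}
The real part of $\Lambda$ is that of $\im\la v,\theta\ra\wedge\gamma+\gamma\wedge\la v,\theta\ra$, which is zero. Write $\Lambda=\sum\Lambda_s\ii_s$. By \eqref{Lambda}, $\sum\Lambda_s\xi_s$ is a $V$-valued 2-form on $M$.

Differentiating $\hR x=x\Lambda$ we get $\hR\wedge\hn x=\hn x\wedge\Lambda+x\,d\Lambda$. Take the product with $x$ and use that $\hR$ is skew-adjoint. This gives $\Lambda\wedge\gamma=\gamma\wedge\Lambda$, that is,
$$\Lambda_s\wedge\eta_t=\Lambda_t\wedge\eta_s\qquad\text{for all }s,t.$$
Let $r,s,t$ be distinct. Evaluating on $(X,Y,\xi_t)$, $(X,\xi_r,\xi_t)$ and $(X,\xi_s,\xi_t)$, we obtain
$$\Lambda_s(X,Y)=0,\qquad \Lambda_s(X,\xi_r)=0,\qquad \Lambda_s(X,\xi_s)=-\Lambda_t(X,\xi_t).$$
The last relation holds for all three pairs $s\neq t$, so $\Lambda_s(X,\cdot)=0$. Evaluating on $(\xi_1,\xi_2,\xi_3)$ shows that the bilinear form on $V$ with matrix $\Lambda_{sk}=\Lambda_s(\xi_i,\xi_j)$ is symmetric. By \eqref{Lambda} and the choice of $u$, its diagonal entries are
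$$\Lambda_{kk}=\rho_k(\xi_i,\xi_j)-\tfrac18S^2+2u=0$$
in every admissible frame. Therefore $\Lambda=0$.
\end{proof}

\begin{lemma}\label{parallel}
Put $\kappa=-\tr b/(n+2)$ and define $A$ by \eqref{endo}. Then $\hn A=0$. Thus every normal QC-structure is induced by a tractor datum on its bundle of admissible frames.
\end{lemma}

\begin{proof}
Let $A_0=A-\kappa$, $\sigma=(v,\theta)$ and $\tau=d\sigma$. The forms $\sigma$ and $\tau$ are pulled back from $M$. Consider the 1-form $C=\hn A_0+\sigma\,Id$, whose values are Hermitian endomorphisms. The definitions of $\psi$ and $\beta$ say that $Cx=0$. We have $\hn C=[\hR,A_0]+\tau\,Id$, so differentiating $Cx=0$ and using Lemma~\ref{torfree} gives
\begin{equation}\label{Cwedge}
C\wedge\hn x=\hR y+x\tau .
\end{equation}
Identify $TF$ with $W$ by $\hn x$, and let $\hx_s$ be the vector field corresponding to $y\ii_s$. Contracting the identity $\hR\wedge\hn x=0$ with $\hx_s$, we find $\hR(\hx_s,\cdot)\wedge\hn x=-(\hR y)\ii_s$. For $\zeta\in TF$ and $w\in\T$ set
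$$G^s_\zeta w=(C_\zeta w)\ii_s+\hR(\hx_s,\zeta)w .$$
The real endomorphism $G^s_\zeta$ is skew-symmetric, commutes with multiplication by $\ii_s$, and annihilates $x$. By \eqref{Cwedge}, $G^s\wedge\hn x=x\ii_s\tau$. Since $(x\ii_s,\zeta)=\gamma_s(\zeta)$, formula \eqref{koszul} gives
\begin{equation}\label{Gs}
2(G^s_{\zeta_1}\zeta_2,\zeta_3)=\tau(\zeta_1,\zeta_2)\gamma_s(\zeta_3)-\tau(\zeta_2,\zeta_3)\gamma_s(\zeta_1)+\tau(\zeta_3,\zeta_1)\gamma_s(\zeta_2).
\end{equation}

We first prove that $\tau=0$. Take $\zeta_1=\hx_s$ in \eqref{Gs}, so that $G^s_{\zeta_1}w=(C_sw)\ii_s$ with $C_s=C_{\hx_s}$. Let $t\ne s$. For $(\zeta_2,\zeta_3)=(X,Y)$ we get
$$\tau(X,Y)=-2((C_sX)\ii_s,Y).$$
The right-hand side is unchanged when $X,Y$ are both multiplied by $\ii_s$, and changes sign when they are multiplied by $\ii_t$. As $s$ is arbitrary, $\tau(X,Y)=0$. Next, let $c_s$ be the $E$-component of $C_sy$. The choices $(\zeta_2,\zeta_3)=(\hx_s,X)$ and $(\hx_t,X)$ give
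$$\tau(\hx_s,X)=(c_s,X),\qquad \tau(\hx_t,X)=-2(c_s\ii_t\ii_s,X).$$
Hence $|c_t|=2|c_s|$ whenever $t\neq s$, and so all $c_s$ vanish. Lastly, the choice $(\hx_s,\hx_t)$ gives $\tau(\hx_s,\hx_t)=(C_sy,y\ii_t)=0$, because $\la C_sy,y\ra$ is real. Thus $\tau=0$.

Now write $G=G^1$. By \eqref{Gs}, $(G_\zeta W,W)=0$. Since $G_\zeta$ commutes with $\ii_1$ and $W+W\ii_1=\T$, it annihilates
$$W'=W\cap W\ii_1=E\oplus\operatorname{span}_\R\{x\ii_2,x\ii_3,y\ii_2,y\ii_3\}.$$
In particular $C_1W'=0$. But $W'$ generates $\T$ over $\HH$, so $C_1=0$ and $G_{\hx_1}=0$. The identity $G\wedge\hn x=0$ then gives $G_\zeta(y\ii_1)=G_{\hx_1}\zeta=0$. Therefore $G_\zeta$ annihilates $W'$, $x$, $x\ii_1$, $y\ii_1$ and $y$, which means that $G_\zeta=0$. The first summand of $G_\zeta$ anticommutes with $\ii_2$ and the second commutes with it. It follows that $C=0$.

Taking the trace of $C=0$ we get $\sigma=d\kappa$. Hence $\hn A=\hn A_0+d\kappa\,Id=0$. The remaining conditions in \eqref{datum} hold by construction and by Lemma~\ref{torfree}.
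\end{proof}

\section{Local classification of normal QC-manifolds}

We begin with the building blocks. A \emph{positive} or \emph{negative 3-Sasakian manifold} $N_\pm$ will be described by the following objects (cf.\ \cite{BG}): a quaternionic Hermitian bundle $\T_\pm$, a connection $\hn$ on it, and a section $z_\pm$, such that
$$\la z_\pm,z_\pm\ra=\pm1,\qquad \hR z_\pm=0,$$
and $\hn z_\pm$ maps $TN_\pm$ isomorphically onto the real orthogonal complement of $z_\pm$. The bundle $\T_+$ is positive definite of rank $p+1$, and $\T_-$ has signature $(m,1)$. So $\dim N_+=4p+3$ and $\dim N_-=4m+3$, with $p,m\ge0$. This is the usual definition in terms of the cone. Indeed, $\hn(rz_\pm)$ identifies $\T_\pm$ with the tangent bundle of $\R_{>0}\times N_\pm$, and turns $\hn$ into the Levi-Civita connection of a hyperk\"ahler cone metric, indefinite in the negative case. We write
$$\gamma_\pm=\la z_\pm,\hn z_\pm\ra,\qquad \hn z_\pm=\pm z_\pm\gamma_\pm+\theta_\pm,\qquad g_\pm=|\gamma_\pm|^2+|\theta_\pm|^2 .$$
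The vector fields defined by $\hn_Zz_\pm=z_\pm\lambda$, $\lambda\in\im\HH$, generate a local action of $Sp(1)$. This action is global if the Riemannian metric $g_\pm$ is complete.

We shall need three families of QC-structures. Each is defined on the open set where the indicated function $h$ is positive.

\begin{enumerate}
\item[(a)] Let $p+m=n$ and let $B$ be a parallel Hermitian endomorphism of $\T_+$. The \emph{join} $N_-\star N_+$ is the (local) quotient of $N_-\times N_+$ by the diagonal action of $Sp(1)$. Its QC-structure is induced by
$$\gamma=(\gamma_-+\gamma_+)/h,\qquad h=\la Bz_+,z_+\ra .$$
\item[(b)] Let $p=n$. Let $B$ be a parallel Hermitian endomorphism and $e$ a parallel section of $\T_+$. On $N_+$ take
$$\gamma=\gamma_+/h,\qquad h=\la Bz_+,z_+\ra+2(e,z_+).$$
\item[(c)] Let $K$ be a hyperk\"ahler manifold of dimension $4n$ with exact K\"ahler forms, $D$ its Levi-Civita connection, and $\theta_0=Id_{TK}$. Choose an imaginary 1-form $\gamma_K$ with $d\gamma_K=\la\theta_0\wedge\theta_0\ra$. Let $h$ be a function on $K$ whose Hessian is a parallel Hermitian endomorphism $2B$. On $K\times\im\HH$, with coordinate $t$ on the second factor, take
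$$\gamma=\gamma_0/h,\qquad \gamma_0=dt+\gamma_K.$$
\end{enumerate}

\begin{lemma}\label{models}
The forms in {\rm (a), (b)} and {\rm (c)} define normal QC-structures.
\end{lemma}

\begin{proof}
By Lemma~\ref{induce} it suffices to give a tractor datum in each case. In case (a), take on $N_-\times N_+$
$$\T=\T_-\oplus\T_+,\qquad A=0\oplus B,\qquad x=(z_-+z_+)/\sqrt h .$$
In the other two cases $F$ is the product of the given manifold and $Sp(1)$, and $\lambda\in Sp(1)$ is the second coordinate. In case (b), let $\T=\epsilon\HH\oplus\T_+$, where $\epsilon$ is parallel and $\la\epsilon,\epsilon\ra=-1$. Put
\begin{equation}\label{Ab}
A\epsilon=e,\qquad Aw=Bw-\epsilon\la e,w\ra\quad(w\in\T_+),\qquad x=(\epsilon+z_+)\lambda/\sqrt h .
\end{equation}
In both cases \eqref{datum} is immediate.

In case (c), let $\T=x_0\HH\oplus TK\oplus y_0\HH$ carry the connection \eqref{conn} with $\alpha=\beta=0$ and $\psi=0$:
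$$\hn x_0=\theta_0+y_0\gamma_0,\qquad \hn y_0=0,\qquad \hn X=DX-y_0\la\theta_0,X\ra .$$
Then $\hR x_0=0$. Let $w=\frac12\operatorname{grad}h$ and put
\begin{equation}\label{Ac}
Ax_0=w+y_0h,\qquad AX=BX+y_0\la w,X\ra,\qquad Ay_0=0,\qquad x=x_0\lambda/\sqrt h .
\end{equation}
For an endomorphism of this form, $\hn A=0$ is equivalent to
\begin{equation}\label{hess}
dh=2(w,\theta_0),\qquad Dw=B\theta_0,\qquad DB=0,
\end{equation}
and these equations hold by assumption.
\end{proof}

\begin{lemma}\label{linalg}
Let $A$ be a Hermitian endomorphism of a space $\VV$ of signature $(n+1,1)$. After a real constant is added to $A$, one of the following holds.
\begin{enumerate}
\item[(I)] $\VV=\VV_-\oplus\VV_+$ with $\VV_-=\ker A$, and $\VV_+=\VV_-^\perp$ is positive definite.
\item[(II)] $\VV=\VV_-\oplus\VV_+$, where $\VV_-=\ker(A^2+c^2)$ has signature $(1,1)$ for some real $c\ne0$, and $\VV_+=\VV_-^\perp$.
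\item[(III)] Some real polynomial in $A$ equals $A'=\nu\la\nu,\cdot\ra$, where $\nu\neq0$ is null and $A\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The primary components of $A$ over $\R$ are mutually orthogonal quaternionic subspaces. Exactly one of them, $\VV_-$, is not positive definite. Let $P$ be its monic irreducible polynomial.

Suppose $P(A)=0$ on $\VV_-$. If $P$ is linear, we get (I). Otherwise we may assume that $A^2=-c^2$ on $\VV_-$. Then $\la Az,Az\ra=-c^2\la z,z\ra$ there, so the signature of $\VV_-$ is neutral. This is (II).

If $P(A)\ne0$ on $\VV_-$, extend the last non-zero power of $P(A)|_{\VV_-}$ by zero to $\VV_-^\perp$. We get a polynomial in $A$ which is Hermitian and has square zero. Its image is isotropic, hence of rank one, so it equals $\pm\nu\la\nu,\cdot\ra$ with $\nu$ null. Since it commutes with $A$, we have $A\nu=\nu\lambda$ with $\lambda$ real. This gives (III).
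\end{proof}

\begin{thrm}\label{local}
The twistor space of a QC-manifold $M$ is normal if and only if every point of $M$ has a neighbourhood isomorphic to an open subset of one of the manifolds {\rm (a), (b), (c)}.
\end{thrm}

\begin{proof}
Sufficiency is Lemma~\ref{models}. Let $M$ be normal and take the datum of Lemma~\ref{parallel}. Since $A$ is parallel, the same case of Lemma~\ref{linalg} occurs at all points, with the same constants. In cases (I) and (II) we get a parallel splitting $\T=\T_-\oplus\T_+$. We then write $x=x_-+x_+$ and note that $\hR x_\pm=0$.

\smallskip
\emph{Case} (I). Here $x_+\neq0$ everywhere, because $\la Ax,x\ra=1$. Put $h=|x_+|^{-2}$ and $z_\pm=x_\pm\sqrt h$, and define $\gamma_\pm$, $g_\pm$ on $F$ by the formulas above. Then
$$\la z_\pm,z_\pm\ra=\pm1,\qquad \hR z_\pm=0,\qquad h=\la Az_+,z_+\ra,\qquad \gamma=(\gamma_-+\gamma_+)/h .$$
If $\hn_\zeta z_-=\hn_\zeta z_+=0$, then $\hn_\zeta x\in W\cap x\R=0$. Counting dimensions, we see that $\hn z_-+\hn z_+$ is an isomorphism of $TF$ onto the sum of the real orthogonal complements of $z_\pm$ in $\T_\pm$. Thus $\ker\hn z_+$ and $\ker\hn z_-$ are complementary distributions. They are integrable since $\hR z_\pm=0$. A leaf $N_\pm$ of $\ker\hn z_\mp$, with the restrictions of $\T_\pm$ and $z_\pm$, is a 3-Sasakian manifold.

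If $\zeta$ is a section of $\ker\hn z_+$, then $\Lie_\zeta$ annihilates $z_+$, $\hn z_+$ and $A$. Hence $\gamma_+$, $g_+$ and $h$ are basic for this foliation. In the same way, $\gamma_-$ and $g_-$ are basic for the other one. So $(F,g_-+g_+)$ is locally the Riemannian product $N_-\times N_+$, and these tensors are pulled back from the factors. Since $\hn_{Z_\lambda}z_\pm=z_\pm\lambda$, the action of $Sp(1)$ is diagonal. We have obtained (a), with $B=A|_{\T_+}$.

\smallskip
\emph{Case} (II). At a zero of $x_+$ we have $0\ne\T_+\subset W$, so $\hn x_+\neq0$. Hence $x_+\ne0$ on a dense set, and there $\la x_-,x_-\ra<0$. A relation $Ax_-=x_-\lambda$ at such a point would force $\lambda$ to be real, contrary to $A^2=-c^2$. So $x_-$ and $Ax_-$ span $\T_-$ on a dense set. Both are annihilated by $\hR$, hence $\T_-$ is flat.

Choose a local parallel section $\epsilon$ with $\la\epsilon,\epsilon\ra=-1$. The function $\la\epsilon,x\ra$ has no zeros, and $Z_\lambda\la\epsilon,x\ra=\la\epsilon,x\ra\lambda$. After multiplying $\epsilon$ by a constant unit quaternion, the condition that $\la\epsilon,x\ra$ be real and negative defines a slice through a prescribed point. On this slice $x=(\epsilon+z_+)/\sqrt h$, where $h>0$ and $z_+$ is a unit section of $\epsilon^\perp$. As before, $\hR z_+=0$ and $\hn z_+$ is injective, so the slice is positive 3-Sasakian and $\gamma=\gamma_+/h$. Add a constant to $A$ so that $\la A\epsilon,\epsilon\ra=0$. Then $A$ has the form \eqref{Ab} with parallel $e$ and $B$, and $h=\la A(\epsilon+z_+),\epsilon+z_+\ra$. This is (b).

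\smallskip
\emph{Case} (III). The function $\la A'x,x\ra=|\la\nu,x\ra|^2$ is positive. Otherwise the null vector $x$ would lie in $\nu\HH$, and $Ax$ would vanish. Put $h=\la A'x,x\ra^{-1}$ and $x_0=x\sqrt h$. Then $(\T,\hn,x_0,A')$ is a tractor datum with the same fields $Z_\lambda$. We mark its objects by the index $0$, except for the connection on $E_0$, which we still call $D$. We have $\gamma=\gamma_0/h$ and $h=\la Ax_0,x_0\ra$.

Since $y_0=A'x_0\in\nu\HH$, the endomorphism $A'$ annihilates $y_0$ and $E_0$. Hence $b_0,v_0,u_0$ vanish, and so do $\psi_0$ and $\beta_0$. By \eqref{S3}, $\alpha_0$ is a flat connection on $F\to M$. Identify $M$ locally with a slice on which $\alpha_0=0$. There
\begin{equation}\label{null}
\hn x_0=\theta_0+y_0\gamma_0,\qquad \hn y_0=0,\qquad d\gamma_0=\la\theta_0\wedge\theta_0\ra,\qquad D\theta_0=0 .
\end{equation}
By the last two equations, the Reeb fields of $\gamma_0$ commute and preserve $\gamma_0$. The three closed forms $\omega_s$ descend to their local orbit space $K$ and make it hyperk\"ahler. Using the Reeb flows as coordinates we get $\gamma_0=dt+\gamma_K$. By \eqref{koszul}, $D$ is the pull-back of the Levi-Civita connection of $K$. Finally, $Ay_0=0$ implies that $A$ has the form \eqref{Ac} for some $w$ and $B$, so \eqref{hess} holds. Therefore $h$ is a function on $K$ with parallel Hermitian Hessian. This is (c).
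\end{proof}

\begin{cor}\label{const}
A QC-manifold is normal with constant scalar curvature if and only if it is QC-Einstein with $Scal=0$, or is locally a join $N_-\star N_+$ with $\gamma=(\gamma_-+\gamma_+)/a$ for a constant $a>0$. For such a join $Scal=16(n+2)(p-m)a$, and it is QC-Einstein exactly when $pm=0$.
\end{cor}

\begin{proof}
Let $Scal$ be constant. By \eqref{scal} $\kappa$ is constant, so $v=0$ by \eqref{psi}. Add a constant to $A$ so that $\kappa=0$. Then $A^2x=xu$. Differentiating in the direction $X\in E$ gives $b^2X=Xu+x\,du(X)$. Thus $b^2=u$ and $du$ vanishes on $H$. As $H$ is bracket generating, $u$ is a non-negative constant, and $A^2=u$.

If $u=0$ then $b=0$, that is, $U=0$ and $Scal=0$. If $u>0$, then $y-x\sqrt u$ is an eigenvector of negative norm with eigenvalue $-\sqrt u$. So $A+\sqrt u$ falls under Case (I), with $B=a=2\sqrt u$.

Conversely, for a join with $B=a$ we have $\kappa=a/2$. So $b=\pm a/2$ on $E\cap\T_\pm$, and these bundles have ranks $p$ and $m$. The remaining claims follow from $b=U+S/4$.
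\end{proof}

The proof also shows that $b,v,u$ vanish on a QC-Einstein manifold $N_0$ with $Scal=0$. Then $\alpha$ is flat by \eqref{S3}. Hence, if $N_0$ is simply connected, its QC-structure is given by a global form $\gamma_0$ satisfying \eqref{null} (compare \cite{IMV2}). We always use this form on $N_0$. In dimension three we allow $N_0=\im\HH$ with $\gamma_0=dt$.

\section{Complete normal QC-manifolds}

Completeness imposes a sign condition on the parallel endomorphism. Let $M$ be normal, with the datum of Lemma~\ref{parallel}. Fix $o\in F$, put $\VV=\T_o$, and let
$$\Sigma=\{z\in\VV:\ \la z,z\ra=0,\ \la Az,z\ra=1\}.$$
The trivial connection and the position vector define a tractor datum on each component of $\Sigma$. In particular, $\Sigma$ has a Riemannian metric $g_\Sigma$.

\begin{lemma}\label{positive}
If $M$ is complete, then $\la Az,z\ra\ge0$ for all null vectors $z\in\VV$.
\end{lemma}

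\begin{proof}
The metric $g_F$ is complete, because $F\to M$ is a Riemannian submersion and a principal bundle with compact group. Consider the bundle over $F$ of the isometries $P:\VV\to\T_c$, $c\in F$, which intertwine $A$. It inherits a connection from $\hn$, and $P\mapsto P^{-1}x(c)$ maps it to $\Sigma$. If $P_t$ is parallel along a curve $c(t)$, then
$$\frac d{dt}P_t^{-1}x=P_t^{-1}\hn_{\dot c}x .$$
So this map takes each horizontal space, with the metric $g_F$, isometrically onto a tangent space of $\Sigma$.

Let $z:[0,1)\to\Sigma$ be a smooth curve of finite length with $z(0)=x(o)$. Lift it horizontally, starting from the identity, on a maximal interval $[0,t_1)$. The projection $c(t)$ has finite length, so it converges in $F$ as $t\to t_1$. The parallel transport $P_t$ then converges too. Hence $t_1=1$ and $z(t)$ converges in $\Sigma$.

Choose $\epsilon\in\VV$ with $\la\epsilon,\epsilon\ra=-1$. The null lines in $\VV$ are the lines $(\epsilon+q)\HH$, where $q$ runs over the unit sphere $S^{4n+3}\subset\epsilon^\perp$. Put $h(q)=\la A(\epsilon+q),\epsilon+q\ra$. Then $\Sigma/Sp(1)$ is the set $\{h>0\}$, with horizontal metric $|dq|^2/h$. Let $\mathcal O$ be the component containing the image of $x(o)$.

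Suppose that $dh\ne0$ at a boundary point of $\mathcal O$. Near this point $\partial\mathcal O$ is the smooth hypersurface $h=0$. It cannot be everywhere tangent to the bracket generating horizontal distribution of the sphere. So some horizontal curve in $\mathcal O$ reaches it transversally. This curve has finite length, since $\int_0^1t^{-1/2}dt<\infty$. It lifts to a curve of finite length in the component of $x(o)$ which does not converge in $\Sigma$. This is a contradiction.

Thus $h=0$ and $dh=0$ on $\partial\mathcal O$, which means that $\partial\mathcal O$ consists of null eigenlines of $A$ with real eigenvalues. The endomorphism $A$ is not scalar, so these eigenlines form a finite union of points and subspheres of codimension at least four. Its complement is connected and dense, meets $\mathcal O$, and avoids $\partial\mathcal O$. Therefore $\mathcal O$ is dense and $h\geq0$.
\end{proof}

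The next statement is a form of Finsler's lemma on pairs of quadratic forms.

\begin{lemma}\label{finsler}
Suppose that $\la Az,z\ra\ge0$ for all null $z\in\VV$. After a real constant is added to $A$, there is an invariant orthogonal splitting $\VV=\VV_-\oplus\VV_+$ such that $\VV_+$ is positive definite, $A>0$ on $\VV_+$, and either
$$\text{\rm (i)}\ \ A=0\ \text{ on }\VV_-,\qquad\text{or}\qquad \text{\rm (ii)}\ \ A=\nu\la\nu,\cdot\ra\ \text{ on }\VV_-\ \text{ for a null }\nu\neq0 .$$
\end{lemma}

\begin{proof}
Assume first that $\la Az,z\ra>0$ for all null $z\ne0$. Then $\la Az,z\ra$ tends to $+\infty$ at infinity on the hyperboloid $\la z,z\ra=-1$. A minimum point $\epsilon$ is an eigenvector, and we may assume that $A\epsilon=0$. For a unit vector $q\perp\epsilon$ we have $\la Aq,q\ra=\la A(\epsilon+q),\epsilon+q\ra>0$. This gives (i).

Otherwise the minimum on the null cone is attained at some $\nu\ne0$. This is an eigenvector, and we may assume that $A\nu=0$. Choose a null $z_0$ with $\la\nu,z_0\ra=1$. For $q\in\{\nu,z_0\}^\perp$ the vector $z=z_0+q-\frac12\nu|q|^2$ is null, and $\la Az,z\ra=\la A(z_0+q),z_0+q\ra$. This non-negative quadratic function of $q$ attains its minimum. Replacing $z_0$ by the corresponding $z$, we may assume that the minimum is at $q=0$. Then $Az_0=\nu c$ with $c\ge0$, and $A$ preserves $\{\nu,z_0\}^\perp$ and is non-negative there. Let $\VV_+$ be the image of this subspace under $A$. We get (i) if $c=0$, and (ii), after rescaling $\nu$, if $c>0$.
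\end{proof}

\begin{thrm}\label{main}
The twistor space of a complete simply connected QC-manifold $M^{4n+3}$ is normal if and only if $M$ is isomorphic to one of the following manifolds.
\begin{enumerate}
\item[(A)] A join $N_-\star N_+$ with $\gamma=(\gamma_-+\gamma_+)/a$, $a>0$. Here $N_\pm$ are complete simply connected 3-Sasakian manifolds, $p+m=n$, and the diagonal action of $Sp(1)$ is free or factors through a free action of $SO(3)$.
\item[(B)] A join $N_-\star S^{4p+3}$ with
$$\gamma=\frac{\gamma_-+\gamma_+}{h},\qquad h=\sum_{\mu=0}^pa_\mu|q_\mu|^2 .$$
Here $N_-$ is a complete simply connected negative 3-Sasakian manifold, $p+m=n$, $S^{4p+3}\subset\HH^{p+1}$ is the unit sphere, and the $a_\mu>0$ are not all equal.
\item[(C)] A product $N_0\times\HH^l$, $0\le l\le n$, with
$$\gamma=\frac{\gamma_0+\im\sum\bar q_\mu dq_\mu}{h},\qquad h=1+\sum_{\mu=1}^la_\mu|q_\mu|^2 .$$
Here $N_0$ is a complete simply connected QC-Einstein manifold of dimension $4(n-l)+3$ with $Scal=0$, and $a_\mu>0$.
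\end{enumerate}
All these manifolds are complete. In cases {\rm (B)} and {\rm (C)},
\begin{equation}\label{scalw}
Scal=16(n+2)\Big(2\sum a_\mu-\frac{n+2}h\sum a_\mu^2|q_\mu|^2\Big).
\end{equation}
\end{thrm}

\begin{proof}
The manifolds (A) and (B) belong to family (a). Those in (C) belong locally to family (c), with $K$ the product of a hyperk\"ahler manifold and $\HH^l$. So they are normal, and \eqref{scalw} is a special case of \eqref{scal}. Their completeness will be seen in the course of the proof.

Let $M$ be complete, simply connected and normal. By Lemmas~\ref{positive} and~\ref{finsler}, we have a splitting $\T=\T_-\oplus\T_+$ of type (i) or (ii). It is parallel, since $\T_-=\ker A^2$.

\smallskip
\emph{Type} (i). We are in Case (I) of the proof of Theorem~\ref{local}, so $g_-+g_+$ is a locally product metric on $F$. We claim that it is uniformly equivalent to $g_F$. Under any isometry $\T_c\to\VV$ intertwining $A$, the two inner products on $T_cF$ correspond to the analogous inner products on a tangent space of $\Sigma$. The two metrics on $\Sigma$ are invariant under the isometry group of $\VV_-$. The quotient of $\Sigma$ by this group is the ellipsoid $\{z\in\VV_+:\la Az,z\ra=1\}$, which is compact. This proves the claim. Applied to the data of (A) and (B), the same argument shows that these manifolds are complete.

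Hence $g_-+g_+$ is complete. By de Rham's theorem, the universal cover $\tilde F$ of $F$ is a product $N_-\times N_+$ of complete simply connected leaves. Since $M$ is simply connected, either $\tilde F=F$ or $\tilde F$ is a principal $Sp(1)$-bundle over $M$. In both cases $M=N_-\star N_+$, with $\gamma$ as in (a) and $B=A|_{\T_+}>0$.

If $B$ is scalar, we get (A). Otherwise the eigenbundles of $B$ give a parallel splitting of the tangent bundle of the cone over $N_+$. By a theorem of Gallot \cite{Ga}, a metric cone over a complete Riemannian manifold is flat if its holonomy is reducible. So $\T_+$ is the trivial bundle with fibre $\HH^{p+1}$, and $z_+$ is an isometry of $N_+$ onto the unit sphere. Diagonalizing $B$ we get (B).

\smallskip
\emph{Type} (ii). We are in Case (III), with $A'$ equal to $A$ on $\T_-$ and to zero on $\T_+$. As $M$ is simply connected, the flat connection $\alpha_0$ has a global parallel section. So \eqref{Ac} (with $\lambda=1$), \eqref{hess} and \eqref{null} hold on all of $M$.

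Identify $E_0$ with $y_0^\perp/y_0\HH$. Then $\T_+\subset y_0^\perp$ becomes a $D$-parallel subbundle $E_+$ of $E_0$, on which $B=A>0$. Let $E_-$ be its orthogonal complement. For the rest of the proof $\theta_\pm$ denote the components of $\theta_0$ in $E_\pm$. Let $q$ be the $\T_+$-component of $x_0$. Then
$$Dq=\theta_+,\qquad w=Bq,\qquad h=1+\la Bq,q\ra .$$

We first compare $g$ with the metric $g_0=|\theta_0|^2+|\gamma_0|^2$. Modulo $x\HH$ we have $\theta+y\gamma\equiv(\theta_0+y_0\gamma_0)/\sqrt h$ and $y\equiv(w+y_0h)/\sqrt h$. Therefore
$$g=h^{-1}|\theta'|^2+h^{-2}|\gamma_0|^2,\qquad \theta'=\theta_0-h^{-1}w\gamma_0,\qquad dh=2(w,\theta').$$
Since $h\ge1$ and $|w|^2/h$ is bounded, there is a constant $c$ with
$$g\le c\,g_0,\qquad g_0\le c\,h^2g,\qquad |d\log h|_g\le c .$$
In particular, $h$ is bounded on curves of finite $g$-length. So $g$ is complete if and only if $g_0$ is. For the manifolds (C), a curve of finite $g_0$-length has bounded $q$, and hence has finite length in the product metric of $N_0\times\HH^l$. Thus these manifolds are complete.

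Next we show that the curvature $\Omega$ of $E_+$ vanishes. From $Dq=\theta_+$ and $D\theta_+=0$ we get $\Omega q=0$ and $\Omega\wedge\theta_+=0$. If $\theta_+(\zeta)=0$, then $\Omega(\zeta,\cdot)\wedge\theta_+=0$, and $\Omega(\zeta,\cdot)=0$ by \eqref{koszul}. So $\Omega$ is an algebraic curvature tensor on $E_+$. Let $\hat q$ be the horizontal vector field with $\theta_0(\hat q)=q$. The pair symmetry of $\Omega$ gives $\imath_{\hat q}\Omega=0$. Consequently
$$\Lie_{\hat q}\,q=q,\qquad \Lie_{\hat q}\theta_+=\theta_+,\qquad \Lie_{\hat q}\Omega=0 .$$
Along the flow $\phi_t$ of $\hat q$, the function $|q|$ is thus multiplied by $e^t$ and $|\Omega|$ by $e^{-2t}$. Each orbit has finite $g_0$-length for $t\le0$, so it converges as $t\to-\infty$, and $|\Omega|$ stays bounded on it. Hence $\Omega=0$.

Trivialize $E_+$ by a parallel orthonormal frame in which $B=\operatorname{diag}(a_1,\dots,a_l)$. Then $q$ is a map $M\to\HH^l$ with $dq=\theta_+$. For $q'\in\HH^l$, let $X_{q'}$ be the horizontal vector field with $\theta_0(X_{q'})=q'$. It has constant $g_0$-length, so it is complete. Put $N_0=q^{-1}(0)$. The map
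$$\Psi:N_0\times\HH^l\to M,\qquad \Psi(f,q')=\exp(X_{q'})f,$$
is a diffeomorphism, with inverse $f\mapsto(\exp(-X_{q(f)})f,\,q(f))$. It satisfies $\phi_t\Psi(f,q')=\Psi(f,e^tq')$.

The form $\gamma_0-\im\la q,dq\ra$ has differential $\la\theta_-\wedge\theta_-\ra$. Both the form and its differential vanish on $\hat q$, so the form is invariant under $\phi_t$. Letting $t\to-\infty$, we see that it is the pull-back of $\gamma_0|_{N_0}$ under the projection onto $N_0$.

On $N_0$ we have $d\gamma_0=\la\theta_-\wedge\theta_-\ra$ and $D\theta_-=0$. If $l<n$, then $N_0$ is QC-Einstein with $Scal=0$, by Lemma~\ref{induce} with $b=0$. It is simply connected, and it is complete because it is closed in $(M,g_0)$. If $l=n$, then $\gamma_0$ is a closed orthonormal coframe on $N_0$, so $N_0=\im\HH$. Thus $M$ is of type (C).
\end{proof}

For $m=0$ we have $N_-=Sp(1)$ and $N_-\star N_+=N_+$, so (B) contains the weighted spheres of the Introduction. Compact examples with $m>0$ are obtained by joining a round or weighted sphere with the negative 3-Sasakian $SO(3)$-bundle over a compact quaternionic K\"ahler manifold of negative scalar curvature \cite{Ko}. The base can be, for instance, any compact locally symmetric one.

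\begin{cor}\label{compact}
A compact QC-manifold has normal twistor space if and only if it is QC-Einstein with $Scal=0$, or its universal cover is of type {\rm (A)} or {\rm (B)}. Its scalar curvature is non-constant exactly in case {\rm (B)}.
\end{cor}

\begin{proof}
In case (C) with $l\ge1$, the function $h^{-1}\sum a_\mu^2|q_\mu|^2$ does not attain its supremum $\max a_\mu$. By \eqref{scalw}, $Scal$ has no minimum, so the manifold has no compact quotient. The last assertion follows from \eqref{scalw} and Corollary~\ref{const}.
\end{proof}

For $n=1$, normal and QC-Einstein mean the same thing. So Theorem~\ref{main} has the following consequence.

\begin{cor}\label{seven}
The complete simply connected QC-Einstein manifolds of dimension seven with non-constant scalar curvature are exactly
\begin{enumerate}
\item[(1)] the sphere $S^7$ with $\gamma=\gamma_+/(a_0|q_0|^2+a_1|q_1|^2)$, where $a_0>a_1>0$;
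\item[(2)] the Heisenberg group $\im\HH\times\HH$ with $\gamma=(dt+\im\bar q\,dq)/(1+a|q|^2)$, where $a>0$.
\end{enumerate}
Every compact seven-dimensional QC-Einstein manifold with non-constant scalar curvature is a finite quotient of a sphere in {\rm (1)}.
\end{cor}

\begin{rmrk}\label{check}
Since Corollary~\ref{seven} contradicts \cite[Theorem 1.1]{IMV2}, we check one example by a different method. Under the change $\bar\eta=\eta/(2f)$ one has (\cite[Section 5]{IMV1}, see also \cite[Section 2]{IMV3})
$$\bar T^0=T^0+f^{-1}[\nabla df]_{[sym][-1]},\qquad \overline{Scal}=2f\,Scal-8(n+2)^2f^{-1}|\nabla f|^2+8(n+2)\triangle f .$$
Here $[\nabla df]_{[sym][-1]}$ is the component of the symmetrized horizontal Hessian orthogonal to the $Sp(1)$-invariant tensors, and $\triangle f$ is the trace of the Hessian. On the flat seven-dimensional Heisenberg group take $2f=1+|q|^2$. Then $\nabla df=g$, so $\bar T^0=0$, and $\bar U=0$ because $n=1$. On the other hand,
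$$\overline{Scal}=96-\frac{144\,|q|^2}{1+|q|^2},$$
in agreement with \eqref{scalw}.

The argument in \cite{IMV2} first shows that the structure is locally conformally flat where $Scal$ is not locally constant. This is consistent with our examples. Its last step uses a list of the QC-Einstein conformal factors on the Heisenberg group. For $n=1$ these factors are all the positive solutions of the linear equation $[\nabla df]_{[sym][-1]}=0$, and the list omits solutions such as $1+|q|^2$.
\end{rmrk}

\end{document}
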